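\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\fE{\mathbf{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\eps{\varepsilon}
\newcommand\op{\mathrm{op}}
\newcommand\HS{\mathrm{HS}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Moments of the parabolic Anderson model]
{Two-sided moment bounds for the parabolic Anderson model with an arbitrary stationary Gaussian potential and applications to solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate from both sides the moments of the Skorohod equation $\partial_tu=-\phi(-\Delta)u+u\diamond\dot W(x)$, for every Bernstein function $\phi$ and every stationary Gaussian potential $\dot W$. The constants depend only on the dimension. This yields a necessary and sufficient condition on the spectral measure for solvability, and the lifetime of the $L_p$-solution up to a constant factor.
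\end{abstract}

\maketitle

\section{Introduction}

The equation studied here is built from a Bernstein function and a Gaussian potential. Let
$$
\phi(\lambda)=c_0\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\Pi(ds),\qquad c_0\ge0,\quad \int(1\wedge s)\,\Pi(ds)<\infty,
$$
be a nonzero Bernstein function (see \cite{SSV}), and put $\psi(\xi):=\phi(|\xi|^2)$ for $\xi\in\bR^d$. The operator $-\phi(-\Delta)$ generates the process $X_t=B_{\tau_t}$, where $B$ is a Brownian motion with generator $\Delta$ and $\tau$ is an independent subordinator with Laplace exponent $\phi$. Thus $\fE e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. The Laplacian corresponds to $\phi(\lambda)=\lambda$.

Let $\nu$ be any symmetric nonnegative tempered measure on $\bR^d$, and let $\dot W$ be the centered generalized Gaussian field with covariance $\gamma(x)=\int e^{i\xi\cdot x}\nu(d\xi)$. In general $\gamma$ is only a distribution and has no sign. The parabolic Anderson model with Wick product is
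\begin{equation}\label{pam}
\partial_tu=-\phi(-\Delta)u+u\diamond\dot W(x),\qquad u(0,\cdot)=1.
\end{equation}
To be precise, let $H$ be the real Hilbert space of all $f\in L_2(\nu;\mathbb C)$ with $f(-\xi)=\overline{f(\xi)}$, and let $W$ be an isonormal Gaussian process over $H$. Formally, $\dot W(x)=W(e^{i\xi\cdot x})$. Put
$$
F(\xi):=\int_0^te^{i\xi\cdot X_s}ds,\qquad F_{R,x}(\xi):=1_{|\xi|\le R}\,e^{i\xi\cdot x}F(\xi).
$$
If the frequencies $|\xi|>R$ are removed from the potential, the solution is
$$
u_R(t,x):=\fE\exp\Big(W(F_{R,x})-\tfrac12|F_{R,x}|_H^2\Big),
$$
where $\fE$ acts on $X$ only. This is a positive martingale in $R$, and its law does not depend on $x$. We set
$$
\cM_p(t):=\sup_R\|u_R(t,x)\|_p\in[1,\infty].
$$
For $p\ge2$, equation \eqref{pam} has an $L_p$-bounded mild solution on $[0,T]$ exactly when $\cM_p$ is bounded there, and then $\|u(t,x)\|_p=\cM_p(t)$ (Lemma \ref{mild}).

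We show that $\cM_p(t)$ is governed by the two functions
$$
a(\lambda):=\nu\{\psi\le\lambda\},\qquad
b(\lambda):=\iint_{D_\lambda}\frac{\nu(d\xi)\,\nu(d\eta)}{\psi(\xi)\psi(\eta)},
$$
where
$$
D_\lambda:=\{(\xi,\eta):\ \psi(\xi)>\lambda,\ \psi(\eta)>\lambda,\ \psi(\xi-\eta)\le\lambda\}.
$$
With the convention $\sup\emptyset=0$, define
$$
\Lambda(s):=\sup\big\{\lambda>0:\ s\,(a(\lambda)+b(\lambda))>\lambda\big\}\in[0,\infty],\qquad s>0.
$$

\begin{thm}\label{main}
There is a constant $N=N(d)$ such that, for all $\phi$ and $\nu$ as above, all $p\in[2,\infty)$ and all $t>0$,
\begin{equation}\label{mainest}
e^{-1}\exp\big(t\Lambda(pt/N)\big)\ \le\ \cM_p(t)\ \le\ 2\exp\big(t\Lambda(Npt)\big).
\end{equation}
The first inequality also holds for $1<p<2$, with $N=N(d,p)$. The second one holds with an absolute constant for every symmetric L\'evy process $X$ with characteristic exponent $\psi$.
\end{thm}

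Infinite values are allowed in \eqref{mainest}, so the theorem also decides when a solution exists.

\begin{corollary}\label{exist}
Let $p\ge2$ and
$$
\ell:=\limsup_{\lambda\to\infty}\frac{a(\lambda)+b(\lambda)}{\lambda}\in[0,\infty].
$$
Equation \eqref{pam} has a unique $L_p$-bounded mild solution on $[0,T]$ if $pT\ell<1/N$, and has none if $pT\ell>N$. In particular, it has such a solution on some time interval if and only if $\ell<\infty$, and on every bounded time interval if and only if $\ell=0$.
\end{corollary}

The number $a(\lambda)$ is the variance of the low frequency part of the potential. One may think of $b(\lambda)$ as the variance of a second, effective potential, which is created by pairs of high frequencies that almost cancel. The same mechanism is behind the variance blowup studied by Hairer \cite{Ha}. If $\gamma$ is a nonnegative measure, then $b$ can be omitted (Corollary \ref{positive}), but in general it cannot. The following cases are checked in Section \ref{appl}.
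\begin{itemize}
\item[(1)] $\phi(\lambda)=\lambda^{\alpha/2}$ and $\nu=|\xi|^{\beta-d}d\xi$ with $0<\beta\le d$. We recover the known picture. The $L_p$-solution is global if $\beta<\alpha$, has a finite lifetime if $\beta=\alpha$, and does not exist if $\beta>\alpha$.
\item[(2)] $d=2$, $\phi(\lambda)=\lambda$ and $\nu=(\log(e+|\xi|))^{-\beta}d\xi$. The solution is global for every $\beta>0$, and $\log\log\cM_p(t)\asymp(pt)^{1/\beta}$ for $t\ge1$ and large $pt$.
\item[(3)] $\phi(\lambda)=\log(1+\lambda)$ and $\nu=(1+|\xi|^2)^{-d/2}d\xi$, a log-correlated potential. The lifetime in $L_p$ is of order $1/p$.
\item[(4)] For $d=3$ and $\phi(\lambda)=\lambda$ there is a potential with $a(\lambda)=o(\lambda)$ and $b(\lambda)\asymp\lambda$. With $\theta\dot W$ in place of $\dot W$, its lifetime is of order $1/(p\theta^4)$. For planar white noise the order is $1/(p\theta^2)$.
\end{itemize}

For the Laplacian and white noise, \eqref{pam} was analyzed by Hu \cite{Hu}. The $L_2$-solution is global for $d=1$ and exists only for a finite time for $d=2$. Hu, Huang, Nualart and Tindel \cite{HHNT} proved global solvability for nonnegative $\gamma$ under Dalang's condition $\int(1+\psi)^{-1}d\nu<\infty$, and obtained matching moment bounds for covariances of power type. Song \cite{So} extended the existence result to symmetric L\'evy generators. Rough and critical noises, critical times and exact asymptotics were treated in \cite{Ch,CDOT,CE}, for spectral measures with a scaling property. For the equation with the ordinary product and a continuous potential, see \cite{CM,GK}. Necessary and sufficient conditions on a general spectral measure are available for additive noise \cite{HLT}.

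To our knowledge, neither a solvability criterion nor two-sided moment bounds were known for \eqref{pam} with a general $\nu$, even for the Laplacian. Dalang's condition implies $\ell=0$, but it is not necessary: in case (2) it requires $\beta>1$. We do not identify the exact constants that are known in the scale invariant cases. Nor do we consider solutions that are only integrable, which may outlive the $L_p$-solutions \cite{QRV}.

The upper bound rests on moment estimates for $(F,\wt F)_H$, where $\wt F$ comes from an independent copy of $X$. Since no rescaling is available, we estimate the $n$-th moment by cutting the frequencies at a level of $\psi$ proportional to $n$. Above this level $F$ is, up to a bounded term, an $H$-valued martingale. The trace of its quadratic variation diverges as $R\to\infty$ when Dalang's condition fails. However, a decomposition into dyadic shells of $\psi$ shows that its operator norm is controlled by $a$. The trace of the product of two independent quadratic variations is essentially an intersection functional with a \emph{nonnegative} kernel, and this is where $b$ appears. For the lower bound we confine $X$ and change either the mean or the covariance of the potential. The first change detects $a$ and the second detects $b$.

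Section \ref{mart} contains two martingale inequalities. In Section \ref{bern} we collect what is needed about $\psi$ and construct the confined process. The moments of the intersection functional are bounded in Section \ref{upper}, and Theorem \ref{main} is proved in Section \ref{proof}. Section \ref{appl} deals with solvability, the examples, and the equation with the ordinary product.

Throughout, $\bE$ is the expectation over $W$ and $\fE$ is the expectation over paths. In both cases $\|\cdot\|_p$ is the $L_p$-norm. We write $|\cdot|_\op$ and $|\cdot|_\HS$ for the operator and Hilbert--Schmidt norms. Operators on $H$ are identified with their complex linear extensions to $L_2(\nu;\mathbb C)$, which changes neither these norms nor traces. Their kernels are taken with respect to $\nu$. The value of $N$ may vary between occurrences, and $f\asymp g$ means that $f/g$ lies between two positive constants.

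\section{Moments of Hilbert space valued martingales}\label{mart}

In this section $L$ is a square integrable c\`adl\`ag martingale on $[0,t]$ with values in a separable real Hilbert space. We assume that $L_0=0$ and that its predictable quadratic variation is continuous. Let $[\![L]\!]$ and $\langle\!\langle L\rangle\!\rangle$ be the nonnegative trace class operators whose quadratic forms at $h$ are the optional and the predictable quadratic variations of $(L,h)$. Put
$$
Q_L:=[\![L]\!]_t+\langle\!\langle L\rangle\!\rangle_t .
$$
The point of the next lemma is that the factor $q$ multiplies only the operator norm. Its proof combines an exponential supermartingale (cf.\ \cite{BJY,BT}) with the method of Gaussian mixtures from the theory of self-normalized processes \cite{PKL,APS}.

\begin{lemma}\label{mix}
For every $q\ge2$,
$$
\|L_t\|_q^2\le2\|\tr Q_L\|_q+4q\big\||Q_L|_\op\big\|_q\le5q\|\tr Q_L\|_q .
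$$
\end{lemma}

\begin{proof}
Suppose first that $L$ is real valued, and let $E=\exp(L-\frac12[L]-\frac12\langle L\rangle)$. We have $e^{x-x^2/2}\le1+x+x^2/2$ on $\bR$. Hence It\^o's formula gives
$$
E_s\le1+\int_0^sE_{v-}\,d\big(L+\tfrac12[L]-\tfrac12\langle L\rangle\big)_v .
$$
The right side is a nonnegative local martingale, so $\fE E_t\le1$.

In the general case we may assume that the space is finite dimensional, because projections increase neither $\tr Q_L$ nor $|Q_L|_\op$. Write $Q=Q_L$ and $c=\||Q|_\op\|_q$. We may assume that $0<c<\infty$. By the first step,
$$
\fE\exp\big((L_t,h)-\tfrac12(Qh,h)\big)\le1\qquad\text{for every }h.
$$
Integration in $h$ against the centered Gaussian law with covariance $c^{-1}I$ yields
$$
\fE\Big[\det(I+Q/c)^{-1/2}\exp\big(\tfrac12((cI+Q)^{-1}L_t,L_t)\big)\Big]\le1 .
$$
Since $\det(I+Q/c)\le e^{\tr Q/c}$, the random variable
$$
Z:=\frac{|L_t|^2}{2(c+|Q|_\op)}-\frac{\tr Q}{2c}
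$$
satisfies $\fE e^Z\le1$. Thus $Z>z$ has probability at most $e^{-z}$, and $\|Z_+\|_q\le q$. Finally, $|L_t|^2\le(c+|Q|_\op)(c^{-1}\tr Q+2Z_+)$, and H\"older's inequality gives
$$
\|L_t\|_q^2\le2c\,\big(c^{-1}\|\tr Q\|_q+2q\big).
$$
The second inequality of the lemma follows from $|Q|_\op\le\tr Q$.
\end{proof}

As a consequence we get a familiar inequality of Bernstein type.

\begin{lemma}\label{jumps}
Suppose that $|\Delta L_s|\le c$ for all $s$ and $\tr\langle\!\langle L\rangle\!\rangle_t\le v$, where $c,v>0$ are constants. Then $\|L_t\|_q\le4(\sqrt{qv}+qc)$ for $q\ge2$.
\end{lemma}

\begin{proof}
The increasing process $A=c^{-2}\tr[\![L]\!]$ has jumps at most $1$, and its compensator $A'$ is continuous and at most $v/c^2$. Since $e^x-1\le2x$ on $[0,1]$, the process $E=e^{A-2A'}$ satisfies $E_s\le1+2\int_0^sE_-\,d(A-A')$. As above, $\fE E_t\le1$, and so $\|A_t\|_q\le2v/c^2+q$. Therefore $\|\tr Q_L\|_q\le3v+qc^2$, and Lemma \ref{mix} applies.
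\end{proof}

\section{The exponent $\psi$ and a confined process}\label{bern}

Everything before Lemma \ref{confine} is valid for an arbitrary symmetric L\'evy process. Let $J$ be the L\'evy measure of $X$. By the L\'evy--Khintchine formula, $\int(1-\cos\xi\cdot y)J(dy)\le\psi(\xi)$, and
$$
\Gamma(\xi,\eta):=\psi(\xi)+\psi(\eta)-\psi(\xi-\eta)
$$
is a nonnegative definite kernel. Hence
\begin{equation}\label{gamma}
|\Gamma(\xi,\eta)|\le2\sqrt{\psi(\xi)\psi(\eta)},
\end{equation}
so $\sqrt\psi$ is subadditive. In particular,
\begin{equation}\label{comparable}
\psi(\xi)<4\psi(\eta)\quad\text{and}\quad\psi(\eta)<4\psi(\xi)\qquad\text{on }D_\lambda .
\end{equation}
Ordering the times and using the independence of increments, we also get
\begin{equation}\label{gk}
\fE\prod_{j=1}^kF(\zeta_j)=\sum_{\sigma}\int_{\substack{w_1,\dots,w_k\ge0\\ w_1+\dots+w_k\le t}}\ \prod_{l=1}^ke^{-w_l\psi(\zeta_{\sigma(1)}+\dots+\zeta_{\sigma(l)})}\,dw ,
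\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,k\}$. Each term is nonnegative and increases with $t$.

Given $\lambda>0$, we use the shells $A_k:=\{4^k\lambda<\psi\le4^{k+1}\lambda\}$, $k\ge0$.

\begin{lemma}\label{shell}
Suppose that $\nu\{\psi\le\mu\}\le\kappa\mu$ for all $\mu\ge\lambda$. Then
$$
\int_{A_k}\frac{d\nu}{\psi}\le4\kappa,\qquad
\int_{A_k}\frac{d\nu}{\psi^2}\le4^{1-k}\frac\kappa\lambda,\qquad
\int\frac{d\nu}{(\lambda\vee\psi)^2}\le\frac{7\kappa}\lambda .
$$
Moreover, if a kernel $K$ vanishes outside $\bigcup_{|j-k|\le1}A_j\times A_k$ and satisfies $|K(\xi,\eta)|\le c\,(\psi(\xi)\psi(\eta))^{-1/2}$, then $|K|_\op\le12c\kappa$.
\end{lemma}

\begin{proof}
The integral bounds follow from $\nu(A_k)\le4^{k+1}\kappa\lambda$ and $\nu\{\psi\le\lambda\}\le\kappa\lambda$. The restriction of $K$ to $A_j\times A_k$ has Hilbert--Schmidt norm at most $4c\kappa$. For each of the three values of $j-k$, these blocks have mutually orthogonal domains and mutually orthogonal ranges. This gives the last claim.
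\end{proof}

The next lemma is the only place where subordination is used. For a process $Y$ we write $F_Y(\xi)=\int_0^te^{i\xi\cdot Y_s}ds$.

\begin{lemma}\label{confine}
Let $\nu$ have compact support and let $t,\lambda>0$. There is a process $Y$ with the following properties.

(i) For every Borel function $V:H\to\bR$ that is bounded on bounded sets,
$$
\log\fE e^{V(F)}\ge\fE V(F_Y)-(1+d/4)\,t\lambda .
$$

(ii) $\fE F_Y(\xi)\ge t/2$ if $\xi\in\operatorname{supp}\nu$ and $\psi(\xi)\le\lambda$.

(iii) If $t\lambda\ge1$ and $(\xi,\eta)\in D_\lambda$, then
$$
\fE F_Y(\xi)\overline{F_Y(\eta)}\ge\frac{t}{30\sqrt{\psi(\xi)\psi(\eta)}} .
$$
\end{lemma}

\begin{proof}
The function $\phi$ is continuous, concave and strictly increasing. If $\lambda<\sup\phi$, define $r>0$ by $\phi(r^2)=\lambda$, so that $\{\psi\le\lambda\}=\{|\xi|\le r\}$. Otherwise $D_\lambda$ is empty, and we take any $r>0$ with $\operatorname{supp}\nu\subset\{|\xi|\le r\}$. In both cases $\phi(r^2)\le\lambda$.

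Let $\tau'$ be a subordinator with Laplace exponent $\phi(r^2+\cdot)-\phi(r^2)$. This exponent is at most $\phi$, and $\fE\tau'_t=t\phi'(r^2)\le t\lambda/r^2$. On $[0,t]$ the law of $\tau'$ has density $e^{t\phi(r^2)-r^2\tau_t}\le e^{t\lambda}$ with respect to that of $\tau$. Let $U$ be the Ornstein--Uhlenbeck process
$$
dU_v=-r^2U_v\,dv+dB_v,\qquad U_0=0,
$$
with $B$ independent of $\tau'$, and set $Y_s:=U_{\tau'_s}$. The coordinates of $U$ are independent centered Gaussian processes. For $v\ge w$,
\begin{equation}\label{ou}
\operatorname{Var}U^1_v\le r^{-2},\qquad
\operatorname{Var}(U^1_v-U^1_w)\le2r^{-2}\big(1-e^{-r^2(v-w)}\big)\le2(v-w).
\end{equation}

By Girsanov's theorem, the relative entropy of the law of $U$ with respect to that of $B$ on $[0,v]$ is $\frac14r^4\int_0^v\fE|U_w|^2dw\le\frac d4r^2v$. We first replace $\tau$ by $\tau'$, and then use the entropy inequality conditionally on $\tau'$. This gives
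$$
\fE e^{V(F)}\ge e^{-t\lambda}\,\fE\exp\Big(\fE[V(F_Y)\mid\tau']-\tfrac d4r^2\tau'_t\Big).
$$
Now (i) follows from Jensen's inequality.

By \eqref{ou}, $\fE e^{i\xi\cdot Y_s}\ge e^{-1/2}$ for $|\xi|\le r$, which proves (ii). If $|\xi-\eta|\le r$, then
$$
\xi\cdot U_v-\eta\cdot U_w=\xi\cdot(U_v-U_w)+(\xi-\eta)\cdot U_w
$$
has variance at most $4|\xi|^2|v-w|+2$. Since $\phi(2|\xi|^2)\le2\psi(\xi)$, we obtain
$$
\fE e^{i\xi\cdot Y_s-i\eta\cdot Y_{s'}}\ge e^{-1}\fE e^{-2|\xi|^2|\tau'_s-\tau'_{s'}|}\ge e^{-1-2|s-s'|\psi(\xi)} .
$$
Under the assumptions of (iii), the set of $(s,s')\in[0,t]^2$ with $2|s-s'|\psi(\xi)\le1$ has area at least $t/(2\psi(\xi))$. Thus the expectation in (iii) is at least $t/(2e^2\psi(\xi))$. It remains to use \eqref{comparable} and $4e^2<30$.
\end{proof}

\section{Upper bounds of the intersection functional}\label{upper}

In this section $X$ is any symmetric L\'evy process, $\nu$ has compact support, and all constants $N$ are absolute. Let $X^1,\dots,X^m$, $m\ge2$, be independent copies of $X$, and let $F^1,\dots,F^m$ be the corresponding copies of $F$. Fix disjoint subsets $I$ and $\wt I$ of $\{1,\dots,m\}$, and put
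$$
G:=\sum_{j\in I}F^j,\qquad \wt G:=\sum_{j\in\wt I}F^j .
$$
A tilde always indicates that $I$ is replaced by $\wt I$. Fix an even integer $n\ge2m$ and set
$$
T:=mt,\qquad\lambda:=n/T .
$$
Note that $|G(\xi)|\le T$.

We start with nonnegative kernels. For these the usual estimate of chaos expansions is sufficient (cf.\ \cite{HHNT,So}).

\begin{lemma}\label{kac}
Let $\rho$ be a finite symmetric measure such that $\hat\rho(x):=\int e^{i\zeta\cdot x}\rho(d\zeta)\ge0$ for all $x$. Then, for all $\mu>0$ and $y\in\bR^d$,
\begin{equation}\label{maxp}
\int\frac{\rho(d\zeta)}{(\mu+\psi(y+\zeta))^2}\le\int\frac{d\rho}{(\mu+\psi)^2} .
\end{equation}
Moreover,
$$
\Big\|\int G\,\overline{\wt G}\,d\rho\Big\|_n\le4e^2n^2\int\frac{d\rho}{(\lambda+\psi)^2} .
$$
\end{lemma}

\begin{proof}
The left side of \eqref{maxp} equals $\int_0^\infty se^{-\mu s}\fE[e^{iy\cdot X_s}\hat\rho(X_s)]\,ds$, which is largest at $y=0$.

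Let $A=\int(\lambda+\psi)^{-2}d\rho$. Each term of \eqref{gk} is at most
$$
e^{\lambda t}\prod_{l=1}^k\big(\lambda+\psi(\zeta_{\sigma(1)}+\dots+\zeta_{\sigma(l)})\big)^{-1}.
$$
We integrate its square successively in $\zeta_{\sigma(k)},\dots,\zeta_{\sigma(1)}$ and use \eqref{maxp}. It follows that the function \eqref{gk} has norm at most $e^{\lambda t}k!A^{k/2}$ in $L_2(\rho^{\otimes k})$.

Now expand $g(\zeta):=\fE\prod_{l\le n}G(\zeta_l)$ as a sum over the maps $\pi:\{1,\dots,n\}\to I$. By independence, each summand is a tensor product of functions of the form \eqref{gk}. Also,
$$
\sum_\pi\prod_{j\in I}|\pi^{-1}(j)|!=|I|(|I|+1)\cdots(|I|+n-1)\le(2n)^n .
$$
Hence $g$ has norm at most $e^{\lambda T}(2n)^nA^{n/2}=(2en)^nA^{n/2}$ in $L_2(\rho^{\otimes n})$, and so does $\wt g$. The random variable $\int G\overline{\wt G}\,d\rho$ is a sum of time integrals of $\hat\rho(X^j_s-X^k_{s'})$, so it is nonnegative. Its $n$-th moment is $\int g\wt g\,d\rho^{\otimes n}$, and the Cauchy--Schwarz inequality finishes the proof.
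\end{proof}

For the rest of the section we assume that, for some $\eps\in(0,1]$,
\begin{equation}\label{small}
a(\mu)+b(\mu)\le\eps\mu/T\qquad\text{for all }\mu\ge\lambda .
\end{equation}
Thus Lemma \ref{shell} applies with $\kappa=\eps/T$, and $\kappa/\lambda=\eps/n$.

For $\psi(\xi)>\lambda$ define
$$
M_s(\xi):=\sum_{j\in I}\Big(\frac{e^{i\xi\cdot X^j_s}-1}{\psi(\xi)}+\int_0^se^{i\xi\cdot X^j_v}dv\Big),\qquad
C(\xi):=\sum_{j\in I}\frac{1-e^{i\xi\cdot X^j_t}}{\psi(\xi)},
$$
and let both vanish for $\psi(\xi)\le\lambda$. Then $M$ is a bounded $H$-valued martingale, and
\begin{equation}\label{split}
G\,1_{\psi>\lambda}=C+M_t,\qquad|C|_H^2\le28m^2\eps/n\le7\eps n,\qquad|G\,1_{\psi\le\lambda}|_H^2\le T^2a(\lambda)\le\eps n .
\end{equation}
By It\^o's formula, $\Sigma:=\langle\!\langle M\rangle\!\rangle_t$ has the kernel
\begin{equation}\label{sigma}
\Sigma(\xi,\eta)=\big\langle M(\xi),\overline{M(\eta)}\big\rangle_t=\frac{\Gamma(\xi,\eta)}{\psi(\xi)\psi(\eta)}\,G(\xi-\eta),\qquad\psi(\xi),\psi(\eta)>\lambda .
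\end{equation}
We write
$$
\Theta:=[\![M]\!]_t-\Sigma,\qquad Q:=Q_M=2\Sigma+\Theta .
$$
For the Laplacian, $\Theta=0$.

\begin{lemma}\label{opnorm}
We have $\||\Sigma|_\op\|_n+\||Q|_\op\|_n\le N\eps$. Moreover, $\|\tr(\Theta P)\|_n\le N\eps|P|_\op$ for every nonrandom bounded operator $P$ on $H$.
\end{lemma}

\begin{proof}
Let $\psi(\zeta)>\lambda$. The martingale $M(\zeta)$ has jumps at most $2/\psi(\zeta)$ and predictable variation at most $2T/\psi(\zeta)$. By Lemma \ref{jumps},
\begin{equation}\label{decay}
\|G(\zeta)\|_n\le N\Big(\frac n{\psi(\zeta)}+\sqrt{\frac{nT}{\psi(\zeta)}}\Big)\le NT\sqrt{\frac\lambda{\psi(\zeta)}} .
\end{equation}
Let $\Sigma_{jk}$ be the restriction of the kernel $\Sigma$ to $A_j\times A_k$. By \eqref{gamma},
$$
|\Sigma(\xi,\eta)|\le2|G(\xi-\eta)|\,(\psi(\xi)\psi(\eta))^{-1/2}.
$$
So Lemma \ref{shell} shows that $\sum_{|j-k|\le1}\Sigma_{jk}$ has operator norm at most $24\eps$. If $k\ge j+2$, then $\sqrt{\psi(\xi-\eta)}\ge2^{k-1}\sqrt\lambda$ on $A_j\times A_k$. In this case \eqref{decay}, Minkowski's inequality and Lemma \ref{shell} give $\||\Sigma_{jk}|_\HS\|_n\le N\eps2^{-k}$, and the same holds for $\Sigma_{kj}$. Since $\sum_kk2^{-k}<\infty$, we get $\||\Sigma|_\op\|_n\le N\eps$.

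Next, $\Theta$ is the compensated sum of the operators $\Delta M_s\otimes\Delta M_s$, $s\le t$. The processes $X^j$ have no common jumps. If one of them jumps by $y$ at time $s$, then
$$
|\Delta M_s|_H^2=\chi(y):=\sum_{k\ge0}\chi_k(y),\qquad\chi_k(y):=\int_{A_k}\frac{2(1-\cos\xi\cdot y)}{\psi(\xi)^2}\,\nu(d\xi).
$$
By Lemma \ref{shell}, $\chi_k\le4^{2-k}\eps/n$ and $\int\chi_k\,dJ\le8\eps/T$. Summing the supremum norms and the $L_2(J)$-norms over $k$, we find
$$
\sup\chi\le N\eps/n,\qquad T\int\chi^2dJ\le N\eps^2/n .
$$
Thus Lemma \ref{jumps}, applied in the space of Hilbert--Schmidt operators, gives $\||\Theta|_\HS\|_n\le N\eps$. This proves the bound for $Q$. Finally, $\tr(\Theta P)$ is the compensated sum of the numbers $(P\Delta M_s,\Delta M_s)_H$, whose moduli are at most $|P|_\op|\Delta M_s|_H^2$. The same lemma gives the last claim.
\end{proof}

\begin{lemma}\label{trace}
We have $\|\tr(Q\wt Q)\|_n\le N\eps n$.
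\end{lemma}

\begin{proof}
Write
$$
\tr(Q\wt Q)=4\tr(\Sigma\wt\Sigma)+2\tr(\Sigma\wt\Theta)+\tr(\Theta\wt Q).
$$
By independence and Lemma \ref{opnorm}, the last two terms have $L_n$-norm at most $N\eps^2$. By \eqref{sigma}, $\tr(\Sigma\wt\Sigma)=\int G\overline{\wt G}\,d\rho$, where $\rho$ is the image of the finite measure
$$
1_{\psi(\xi)>\lambda}\,1_{\psi(\eta)>\lambda}\,\frac{\Gamma(\xi,\eta)^2}{\psi(\xi)^2\psi(\eta)^2}\,\nu(d\xi)\nu(d\eta)
$$
under $(\xi,\eta)\mapsto\xi-\eta$. The kernel $\Gamma^2$ is nonnegative definite by Schur's product theorem. Therefore $\hat\rho\ge0$, whatever the sign of $\gamma$.

Let $\mu\ge\lambda$ and $\psi(\xi-\eta)\le\mu$. Then either $(\xi,\eta)\in D_\mu$, or both $\psi(\xi)$ and $\psi(\eta)$ are at most $4\mu$. The set $\{\lambda<\psi\le4\mu\}$ meets at most $2+\log_4(\mu/\lambda)\le2\sqrt{\mu/\lambda}$ shells. Hence, by \eqref{gamma}, \eqref{small} and Lemma \ref{shell},
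$$
\rho\{\psi\le\mu\}\le4b(\mu)+4\Big(\int_{\lambda<\psi\le4\mu}\frac{d\nu}\psi\Big)^2\le4\kappa\mu+256\,\frac{\kappa^2\mu}{\lambda}\le N\kappa\mu .
$$
Lemma \ref{shell}, applied to $\rho$, gives $\int(\lambda+\psi)^{-2}d\rho\le N\eps/n$. We conclude by Lemma \ref{kac}.
\end{proof}

We can now estimate the intersection functional. The argument is a martingale counterpart of the Hanson--Wright inequality.

\begin{thm}\label{mutual}
Under \eqref{small},
$$
\|(G,\wt G)_H\|_{n/2}\le N\sqrt\eps\,n .
$$
\end{thm}

\begin{proof}
By \eqref{split},
$$
|(G,\wt G)_H|\le8\eps n+|(M_t,\wt C)_H|+|(C,\wt M_t)_H|+|(M_t,\wt M_t)_H| .
$$
Include the whole paths $X^j$, $j\in\wt I$, in the initial $\sigma$-field. Then $(M_s,\wt C)_H$ and $(M_s,\wt M_t)_H$ are martingales in $s$. Lemmas \ref{mix} and \ref{opnorm} give
$$
\|(M_t,\wt C)_H\|_n^2\le5n\|(Q\wt C,\wt C)_H\|_n\le N\eps^2n^2,
$$
and by symmetry the same bound holds for $(C,\wt M_t)_H$. Lemma \ref{mix} also gives
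$$
\|(M_t,\wt M_t)_H\|_{n/2}^2\le3n\|(Q\wt M_t,\wt M_t)_H\|_{n/2}=3n\|Q^{1/2}\wt M_t\|_n^2 .
$$
Now include instead the paths $X^j$, $j\in I$, in the initial $\sigma$-field. Then $L_s=Q^{1/2}\wt M_s$ is a martingale with $Q_L=Q^{1/2}\wt QQ^{1/2}$. By Lemmas \ref{mix}, \ref{opnorm}, \ref{trace} and independence,
$$
\|Q^{1/2}\wt M_t\|_n^2\le2\|\tr(Q\wt Q)\|_n+4n\big\||Q|_\op\big\|_n\big\||\wt Q|_\op\big\|_n\le N\eps n .
$$
These estimates prove the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

The variable $u_R$ is the solution for the measure $1_{|\xi|\le R}\,\nu$. As $R\to\infty$, the functions $a$ and $b$ of this measure increase to those of $\nu$. So does $\Lambda$, because it is defined by a strict inequality. Hence we may assume that $\nu$ has compact support. Then $|F|_H$ is bounded and $\cM_p(t)=\|u\|_p$, where
$$
u:=\fE\exp\big(W(F)-\tfrac12|F|_H^2\big).
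$$
The lower bound will come from two kinds of test variables.

\begin{lemma}\label{test}
Let $p>1$ and $f\in H$, and let $K$ be a symmetric Hilbert--Schmidt operator on $H$ with $|K|_\op\le\frac12(1\wedge(p-1))$. Then
\begin{align}
\log\|u\|_p&\ge\log\fE e^{(F,f)_H}-\frac{|f|_H^2}{2(p-1)},\label{lin}\\
\log\|u\|_p&\ge\log\fE e^{(KF,F)_H/2}-\frac{|K|_\HS^2}{2(p-1)}.\label{quad}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=1/(p-1)$, so that $p'=1+\delta$ is conjugate to $p$. We use $\|u\|_p\ge\bE[u\Psi]/\|\Psi\|_{p'}$. For $\Psi=\exp(W(f)-\frac12|f|_H^2)$ we have $\bE[u\Psi]=\fE e^{(F,f)_H}$ and $\|\Psi\|_{p'}=e^{\delta|f|_H^2/2}$. This is \eqref{lin}.

Let $h_j$ be orthonormal eigenvectors of $K$ with eigenvalues $\alpha_j$, and let
$$
\Psi=\prod_{j\le k}(1+\alpha_j)^{-1/2}\exp\Big(\frac{\alpha_jW(h_j)^2}{2(1+\alpha_j)}\Big).
$$
This density changes the variance of $W(h_j)$ to $1+\alpha_j$ for $j\le k$. Gaussian integration gives
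$$
\bE[u\Psi]=\fE\exp\Big(\frac12\sum_{j\le k}\alpha_j(F,h_j)_H^2\Big),\qquad
\bE\Psi^{p'}=\prod_{j\le k}(1+\alpha_j)^{-\delta/2}(1-\delta\alpha_j)^{-1/2}.
$$
Since $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$, we get $\log\bE\Psi^{p'}\le\frac12\delta p'|K|_\HS^2$. Letting $k\to\infty$, we obtain \eqref{quad} by bounded convergence.
\end{proof}

{\bf Step 1: the lower bound.} Let $p>1$, and put
$$
s=(p-1)t,\qquad\vartheta=1\wedge(p-1),\qquad N_1=2d+16,\qquad N_2=N_1+360N_1^2/\vartheta .
$$
Note that $N_1/8-(1+d/4)=1$. We claim that
\begin{equation}\label{claim}
s\,(a(\lambda)+b(\lambda))>N_2\lambda\quad\Longrightarrow\quad\log\|u\|_p\ge t\lambda-1 .
\end{equation}
Since $\|u\|_p\ge\bE u=1$, we may assume that $t\lambda\ge1$.

Suppose first that $sa(\mu)\ge N_1\mu$ for some $\mu\ge\lambda$. Take $f=\frac s21_{\psi\le\mu}$ in \eqref{lin}, and use Lemma \ref{confine} (i) and (ii) with $\mu$ in place of $\lambda$. We get
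$$
\log\|u\|_p\ge\frac{st}4a(\mu)-\frac{st}8a(\mu)-\Big(1+\frac d4\Big)t\mu\ge t\mu\ge t\lambda .
$$

Otherwise $a(\mu)\le\kappa\mu$ for all $\mu\ge\lambda$, with $\kappa=N_1/s$. The assumption in \eqref{claim} then gives $sb(\lambda)\ge360N_1^2\lambda/\vartheta$. Consider the kernel
$$
K(\xi,\eta)=\frac{c\,1_{D_\lambda}(\xi,\eta)}{\sqrt{\psi(\xi)\psi(\eta)}},\qquad c=\frac{\vartheta s}{24N_1}\le\frac s{60}.
$$
It is real, symmetric and invariant under $(\xi,\eta)\mapsto(-\xi,-\eta)$, so it defines a symmetric operator on $H$. We have $|K|_\HS^2=c^2b(\lambda)$. By \eqref{comparable} and Lemma \ref{shell}, $|K|_\op\le12c\kappa=\vartheta/2$. Therefore \eqref{quad} and Lemma \ref{confine} (i) and (iii) yield
$$
\log\|u\|_p\ge\frac{ct}{60}b(\lambda)-\frac{c^2t}{2s}b(\lambda)-\Big(1+\frac d4\Big)t\lambda
\ge\frac{ct}{120}b(\lambda)-\Big(1+\frac d4\Big)t\lambda\ge t\lambda .
$$
This proves \eqref{claim}. Taking the supremum over $\lambda$, we get
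$$
\log\|u\|_p\ge t\Lambda\big((p-1)t/N_2\big)-1 .
$$
For $p\ge2$ we have $p-1\ge p/2$, and $N_2$ depends only on $d$.

\medskip
{\bf Step 2: the upper bound.} We use the following elementary fact. If $q_0\ge1$ is an integer and $\|V\|_q\le q/(2e)$ for all integers $q\ge q_0$, then
\begin{equation}\label{series}
\fE e^{|V|}\le\sum_{q\le q_0}\frac{(q_0/(2e))^q}{q!}+\sum_{q>q_0}2^{-q}\le2e^{q_0/5}.
\end{equation}
Let $m=\lceil p\rceil\le2p$ and $T=mt$, and write $G_I=\sum_{j\in I}F^j$. Integration over $W$ gives
$$
\bE u^m=\fE\exp\sum_{j<k}(F^j,F^k)_H .
$$
The exponent is the average of $2(G_I,G_{I^c})_H$ over all subsets $I$ of $\{1,\dots,m\}$. By Jensen's inequality,
$$
\bE u^m\le\max_I\fE\exp\big(2|(G_I,G_{I^c})_H|\big).
$$
Let $\eps\in(0,1]$ be a small absolute constant. We may assume that $\Lambda(T/\eps)<\infty$. Put
$$
q_0:=m+\lceil T\Lambda(T/\eps)\rceil .
$$
If $q\ge q_0$ is an integer and $n=2q$, then $n\ge2m$ and $n/T>\Lambda(T/\eps)$, so \eqref{small} holds. By Theorem \ref{mutual},
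$$
\|2(G_I,G_{I^c})_H\|_q\le N\sqrt\eps\,q\le q/(2e)
$$
once $\eps$ is small enough. Now \eqref{series} gives $\bE u^m\le2e^{q_0/5}$. Hence
$$
\|u\|_p\le\|u\|_m\le2^{1/m}\exp\Big(\frac{m+1}{5m}+\frac t5\Lambda(mt/\eps)\Big)\le2\exp\big(t\Lambda(2pt/\eps)\big).
$$
This step did not use Lemma \ref{confine}, so it applies to every symmetric L\'evy process. The proof of Theorem \ref{main} is complete. \qed

\section{Applications}\label{appl}

We first relate $\cM_p$ to mild solutions. All random variables are assumed to be measurable with respect to $W$. We write $I_k$ for the multiple Wiener integrals and $\delta$ for the Skorohod integral. By \cite[Proposition 1.3.7]{Nu}, an element $U=\sum_kI_k(U_k)$ of $L_2(\Omega;H)$ lies in the domain of $\delta$ if and only if the series $\sum_kI_{k+1}(\operatorname{Sym}U_k)$ converges in $L_2$, and then $\delta(U)$ is its sum.

\begin{defn}
A bounded measurable map $u:[0,T]\times\bR^d\to L_2(\Omega)$ is a \emph{mild solution} of \eqref{pam} if, for all $(t,x)$, the random function
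$$
U^{t,x}(\xi):=\int_0^t\fE\big[e^{i\xi\cdot(x+X_s)}u(t-s,x+X_s)\big]ds
$$
lies in the domain of $\delta$ and $u(t,x)=1+\delta(U^{t,x})$.
\end{defn}

Here $U^{t,x}$ is the Fourier transform of the usual Duhamel integrand.

\begin{lemma}\label{mild}
Let $p\ge2$. An $L_p$-bounded mild solution on $[0,T]$ exists if and only if $\sup_{t\le T}\cM_p(t)<\infty$. It is unique, and $\|u(t,x)\|_p=\cM_p(t)$.
\end{lemma}

\begin{proof}
Let
$$
f_k^{t,x}(\xi_1,\dots,\xi_k):=\frac1{k!}\,e^{ix\cdot(\xi_1+\dots+\xi_k)}\,\fE\prod_{j\le k}F(\xi_j).
$$
Suppose that the $k$-th chaos kernel of $u(t,x)$ is $f_k^{t,x}$ for all $(t,x)$. By the Markov property, the $k$-th kernel of $U^{t,x}$ is
$$
U_k(\xi_1,\dots,\xi_k;\xi)=\frac1{k!}\,\fE\int_0^te^{i\xi\cdot(x+X_s)}\prod_{j\le k}\Big(\int_s^te^{i\xi_j\cdot(x+X_v)}dv\Big)ds ,
$$
and its symmetrization is $f_{k+1}^{t,x}$. By induction, every mild solution equals $\sum_kI_k(f_k^{t,x})$. The kernels of $u_R(t,x)$ are the restrictions of the $f^{t,x}_k$ to $\{|\xi|\le R\}^k$. So $u_R$ is the conditional expectation of $u$ given the frequencies $|\xi|\le R$, and $\|u(t,x)\|_p=\cM_p(t)$.

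Conversely, suppose that $\cM_p$ is bounded on $[0,T]$. By monotone convergence,
$$
\sum_kk!\,|f_k^{t,x}|_{H^{\otimes k}}^2=\cM_2(t)^2<\infty .
$$
Hence $u=\sum_kI_k(f_k^{t,x})$ is well defined, and it is the limit of $u_R$ in $L_p$. By \eqref{gk}, $|f_k^{t,x}|\le f_k^{T,0}$ pointwise, so $u$ is continuous in $L_2$.

For $x=0$ the kernel $U_k$ is nonnegative, because $k!U_k$ is a sum of some of the terms in \eqref{gk} for $k+1$ variables. The kernel $f_{k+1}^{t,0}$ is the average of $k+1$ copies of $U_k$ with permuted variables. Dropping the nonnegative cross terms, we get
$$
|U_k|_{H^{\otimes(k+1)}}^2\le(k+1)\,|f_{k+1}^{t,0}|_{H^{\otimes(k+1)}}^2 .
$$
These norms do not depend on $x$. Thus $\bE|U^{t,x}|_H^2\le\cM_2(t)^2$, and the criterion quoted above shows that $u$ is a mild solution.
\end{proof}

Corollary \ref{exist} follows from Lemma \ref{mild} and Theorem \ref{main}. Indeed, $\Lambda(s)$ is finite if $s\ell<1$ and infinite if $s\ell>1$.

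For nonnegative covariances the answer is simpler. Let $\Lambda_0$ be defined like $\Lambda$, with $a$ in place of $a+b$.

\begin{corollary}\label{positive}
Suppose that $\gamma$ is a nonnegative measure. Then $\ell=\limsup_{\lambda\to\infty}a(\lambda)/\lambda$. Moreover, with $N=N(d)$, for $p\ge2$ and $t>0$,
$$
e^{-1}\exp\big(t\Lambda_0(pt/N)\big)\le\cM_p(t)\le2e\exp\big(t\Lambda_0(Npt)\big).
$$
\end{corollary}

\begin{proof}
Apply \eqref{maxp} to $e^{-\delta|\xi|^2}\nu(d\xi)$ and let $\delta\downarrow0$. This shows that \eqref{maxp} holds for $\nu$. Let $\lambda>\Lambda_0(s)$, so that Lemma \ref{shell} applies with $\kappa=1/s$. For every $\xi$,
$$
\nu\{\eta:\psi(\xi-\eta)\le\lambda\}\le4\lambda^2\int\frac{d\nu}{(\lambda+\psi)^2}\le\frac{28\lambda}s .
$$
By \eqref{comparable},
$$
b(\lambda)\le\frac{112\lambda}s\int_{\psi>\lambda}\frac{d\nu}{\psi^2}\le\frac{784}{s^2}.
$$
Hence $b$ is bounded at infinity whenever $a(\lambda)=O(\lambda)$, which proves the formula for $\ell$. It also follows that $\Lambda(s/785)\le\Lambda_0(s)\vee s^{-1}$. Since $\Lambda_0\le\Lambda$, Theorem \ref{main} gives the estimate.
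\end{proof}

\begin{example}
We check the cases listed in the introduction. In (1) and (3) the covariance is nonnegative: it is a Riesz kernel, a point mass or a Bessel kernel. For large $\lambda$ we have $a(\lambda)\asymp\lambda^{\beta/\alpha}$ in (1) and $a(\lambda)\asymp\lambda$ in (3), so Corollary \ref{positive} applies. In (2), $a(\lambda)\asymp\lambda(\log\lambda)^{-\beta}$ for large $\lambda$, and
$$
b(\lambda)\le4\pi\lambda\int_{|\xi|^2>\lambda}|\xi|^{-4}d\xi=4\pi^2 .
$$
Thus $\ell=0$, and $\log\Lambda(s)\asymp s^{1/\beta}$ for large $s$.

For (4), let $d=3$ and $\psi(\xi)=|\xi|^2$. For each $k\ge1$, let $\nu$ spread the mass $k^{-1/4}64^k$ uniformly over each of the two balls with centers $\pm8^ke_1$ and radius $k^{1/4}$. Then $a(\lambda)=o(\lambda)$. If $\xi,\eta\in\operatorname{supp}\nu$ and $(\xi,\eta)\in D_{r^2}$, then $\xi$ and $\eta$ lie in the same ball. The balls with $8^k\le2r$ contribute $O(\log r)$ to $b(r^2)$. The others contribute an amount comparable to
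$$
\sum_{k:\,8^k>2r}k^{-1/2}\big(1\wedge r^3k^{-3/4}\big)\asymp r^2,\qquad r\to\infty .
$$
Replacing $\dot W$ by $\theta\dot W$ multiplies $a$ by $\theta^2$ and $b$ by $\theta^4$. Hence $\ell\asymp\theta^4$.
\end{example}

Our estimates also apply to the equation with the ordinary product, $\partial_tv=-\phi(-\Delta)v+v\dot W$, $v(0,\cdot)=1$. With the truncated potential, its Feynman--Kac solution is $v_R(t,x)=\fE\exp W(F_{R,x})$. Put
$$
\cD(t):=t\int\frac{\nu(d\xi)}{t^{-1}+\psi(\xi)}\in[0,\infty].
$$

\begin{thm}
There is a constant $N=N(d)$ such that, for all $p\ge2$ and $t>0$,
$$
\frac{\cD(t)}6\vee\big(t\Lambda(pt/N)-1\big)\ \le\ \sup_R\log\|v_R(t,x)\|_p\ \le\ N\cD(t)+t\Lambda(Npt)+1 .
$$
\end{thm}

\begin{proof}
As in Section \ref{proof}, we may assume that $\nu$ has compact support. Write $v=\fE e^{W(F)}$. We have $v\ge u$ and $\bE v=\fE e^{|F|_H^2/2}\ge\exp(\frac12\fE|F|_H^2)$. Also,
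$$
\fE|F(\xi)|^2=\int_0^t\!\!\int_0^te^{-|s-s'|\psi(\xi)}ds\,ds'\ge\frac{t}{e\,(t^{-1}+\psi(\xi))}.
$$
Together with Theorem \ref{main}, this gives the first inequality.

For the second one, use the notation of Section \ref{upper} with $m=\lceil p\rceil$ and $I=\{1,\dots,m\}$. Then $\bE v^m=\fE e^{|G|_H^2/2}$. Let $q_0$ be as in Step 2, and let $n=2q$ for an integer
$$
q\ge q_1:=q_0+\lceil m\cD(t)/\eps\rceil .
$$
Since $\lambda=n/T\ge1/t$, we have $\tr\Sigma=2T\int_{\psi>\lambda}\psi^{-1}d\nu\le4m\cD(t)\le4\eps q$. Lemma \ref{opnorm}, with $P$ the identity, now gives $\|\tr Q\|_n\le N\eps q$. By \eqref{split} and Lemmas \ref{mix} and \ref{opnorm},
$$
\big\||G|_H^2\big\|_q\le15\eps n+2\|M_t\|_n^2\le N\eps q .
$$
For a small absolute constant $\eps$, \eqref{series} yields $\bE v^m\le2e^{q_1/5}$. Taking the $m$-th root, we obtain the second inequality.
\end{proof}

\end{document}
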